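\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\def\ep{\varepsilon}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\V{\mathcal{V}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\dd{\mathfrak{d}}
\def\m{\mathsf{m}}
\def\s{\mathfrak{s}}
\def\Re{\operatorname{Re}}
\def\sgn{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Weak approximation of the $\Phi^4$ equation from a L\'evy sheet:\\
universality in dimension two and a random mass in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic stochastic heat equation in $d$ space dimensions, driven by the Kac--Stroock kernels of a L\'evy sheet with $d+1$ parameters. These kernels converge in law to space-time white noise. For $d=2$, we prove that the renormalized solutions converge in law to the dynamical $\Phi^4_2$ model. For $d=3$ they also converge, but not to the $\Phi^4_3$ model. The limit equation contains a second Gaussian noise, which is independent of the white noise and acts as a random mass. We compute its covariance explicitly.
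\end{abstract}

\section{Introduction}

Let $\{L(z);\,z\in\R_+^{d+1}\}$ be a L\'evy sheet with exponent $\Psi=a+ib$, and let $\theta\in\R$. We write $z=(z_0,\dots,z_d)=(t,x)$ and $\Pi(z)=z_0\cdots z_d$. The Kac--Stroock kernels of $L$ are the random fields
\begin{equation}\label{eq:xi}
\xi_n(z):=K\,n^{\frac{d+1}2}\,\Pi(z)^{\frac d2}\cos\big(\theta L(n^{\frac1{d+1}}z)\big),\qquad n\ge1.
\end{equation}
We set $\sigma:=2a(\theta)/|\Psi(\theta)|^2$ and work in one of two cases:
\begin{itemize}
\item[(A)] $a(q\theta)>0$ for every integer $q\ge1$, and $K^2=2\sigma^{-(d+1)}$;
\item[(B)] $L$ is a standard Poisson process, $\theta=\pi$ and $K=1$.
\end{itemize}
Case (A) contains the Brownian and stable sheets, for all $\theta\ne0$. Case (B) goes back, for one parameter, to Kac \cite{Kac} and Stroock \cite{St}. In that case the convergence of $\xi_n$ to white noise was proved in \cite{BJ} for two parameters and in \cite{BJR} for any number of them. Bardina, M\'arquez and Quer-Sardanyons \cite{BMQ} treated general L\'evy sheets in the plane.

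One motivation for these results is to show that models driven by white noise are robust. For the heat equation with $d=1$, a Lipschitz drift and additive noise $\xi_n$, the solutions do converge in law to the solution driven by white noise \cite{BJQ,BMQ}. The same holds for semilinear elliptic equations in dimensions two and three \cite{BB}. In all these cases the solution is a continuous function of a linear functional of the noise. This is no longer so for a nonlinear heat equation with $d\ge2$, which has to be renormalized.

We settle the question for the basic example, the cubic equation, in both of its singular subcritical dimensions. Let $T>1$, $D=(1,2)^d$ and $\D=[1,T]\times\bar D$. This choice keeps us away from the coordinate hyperplanes, where \eqref{eq:xi} degenerates. With $\LL=\partial_t-\Delta$, consider
\begin{equation}\label{eq:Un}
\LL U_n=-U_n^3+C_nU_n+\xi_n\quad\text{on }\D.
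\end{equation}
All equations on $\D$ carry Dirichlet boundary conditions and, at time $1$, a fixed initial condition $u_0\in C^2(\bar D)$ that vanishes on $\partial D$. The counterterm $C_n$ is deterministic. It depends on $(t,x)$, since the noise is not stationary. We denote by $X_n$ the solution of $\LL X_n=\xi_n$ with zero data, by $\dot W$ a white noise on $\D$, by $\rho_\delta$ a mollifier (see Section \ref{sec:prel}), and by $H^{-s}$ the Sobolev scale of the Dirichlet Laplacian.

\begin{theorem}\label{thm:2}
Let $d=2$ and $C_n=3\E[X_n^2]$. For every $s>0$, $U_n$ converges in law in $C([1,T];H^{-s})$ to the dynamical $\Phi^4_2$ model. The latter is the limit in probability, as $\delta\to0$, of the solutions obtained by replacing $\xi_n$ with $\rho_\delta*\dot W$ in \eqref{eq:Un} and in $C_n$.
\end{theorem}

The main result concerns $d=3$. Let $V$ be the centered Gaussian field on $\D$, independent of $\dot W$, whose covariance is given by \eqref{eq:K} below.

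\begin{theorem}\label{thm:3}
Let $d=3$, $s>\frac12$, and let $C_n$, $C_\delta$ be the deterministic functions defined in Section \ref{sec:prel}. As $\delta\to0$, the solutions of
\begin{equation}\label{eq:Phi}
\LL\Phi_\delta=-\Phi_\delta^3+C_\delta\Phi_\delta-3(\rho_\delta*V)\,\Phi_\delta+\rho_\delta*\dot W
\end{equation}
converge in probability in $C([1,T];H^{-s})$ to a process $\Phi$. As $n\to\infty$, $U_n$ converges in law to $\Phi$ in the same space, jointly with the convergence of $\xi_n$ to $\dot W$.
\end{theorem}

The same construction with $V=0$ gives the dynamical $\Phi^4_3$ model, which we call $\Phi^0$. The new term has an effect on the law.

\begin{theorem}\label{thm:diff}
The process $\Phi$ is not a measurable function of $\dot W$. Its law differs from that of $\Phi^0$, whatever constant is added to the counterterm of $\Phi^0$.
\end{theorem}

The origin of $V$ is easiest to see in case (B). Although $\xi_n$ has correlation length $1/n$ in every direction, it is built from only about $n$ Poisson points. Its local statistics therefore have relative fluctuations of order $n^{-1/2}$, even after averaging over $\D$. For $d=3$ the mass that has to be subtracted is of order $n^{1/2}$, so its fluctuations survive in the limit. For $d=2$ it is logarithmic, and they disappear.

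The models $\Phi^4_2$ and $\Phi^4_3$ were constructed in \cite{DD} and \cite{H14,CC}, respectively. Global bounds are in \cite{MW,MoW}, and the Dirichlet problem with constant counterterms is in \cite{GH}. Limit theorems for singular equations with non-Gaussian noise have been proved under finite range dependence, cumulant bounds or a spectral gap inequality; see \cite{HSh,SX,CH,Du,HSt} and, for long-range correlations, \cite{GT}. The closest result is that of Shen and Xu \cite{SX}, in which a symmetric stationary noise of finite range leads to $\Phi^4_3$. Theorem \ref{thm:diff} shows that this conclusion can fail for a noise that converges to white noise, has exponentially decaying covariance, and whose linear functionals obey the same moment bounds as Wiener integrals, up to constants. New Gaussian noises also arise in variance renormalization \cite{H25,GHs}. There the driving noise is too rough and is multiplied by a vanishing constant. Here the coupling is fixed and both noises are present in the limit.

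The proof rests on two observations. A local functional of $e^{i\theta L}$ that is sensitive to a global change of phase behaves like a martingale difference in every direction. One that is insensitive to it depends only on the increments of $L$ in a thin shell. This gives two averaging estimates, which we apply scale by scale, in the spirit of \cite{Ku,Du}. They suffice for all the renormalized products except the square, which needs a sharper bound and produces $V$. For the deterministic part we use the transformation of Jagannath and Perkowski \cite{JP}, and a rescaling argument close to those of \cite{MoW,CG}.

Section \ref{sec:prel} defines $V$ and the counterterms. The averaging estimates are proved in Section \ref{sec:mom}, and the uniform bounds on the renormalized products in Section \ref{sec:tight}. In Section \ref{sec:iden} we identify the limit of the noise and of its square. The three theorems are proved in Section \ref{sec:heat}.

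\section{Preliminaries}\label{sec:prel}

Throughout, $n$ is large and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Estimates that involve $p$ or $\kappa$ hold for all $p\in[2,\infty)$ and all small $\kappa>0$, with constants that depend on them. The scales $\lambda,\mu,\nu,\delta\le1$ are powers of $2$. We write $|z|=\max_i|z_i|$ and $|z|_\s=|t|^{1/2}\vee|x|$. Balls refer to $|\cdot|_\s$.

We regard $L$ as an independently scattered random measure and put $L_n(A)=L(n^{1/(d+1)}A)$. Let $\F(A)$ be the $\sigma$-field generated by $L_n$ on $A$. For a step function $g$,
\begin{equation}\label{eq:char}
\E\, e^{i\theta L_n(g)}=\exp\Big(-n\int\Psi(\theta g(w))\,dw\Big).
\end{equation}
Set $\eta(z)=e^{i\theta L_n([0,z])}$ and $\zeta=n^{(d+1)/2}\Pi^{d/2}\eta$, so that $\xi_n=K\Re\zeta$. Set also $\Pi_i(z)=\Pi(z)/z_i$ and $\gamma(h)=e^{-|h|\Psi(\theta\sgn h)}$. Then $\int_\R\gamma=\sigma$, and on $\D$ formula \eqref{eq:char} gives
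\begin{equation}\label{eq:two}
|\E[\eta(z)\eta(z')^{\pm1}]|\le e^{-a(\theta)n|z-z'|},\qquad
\E\big[\eta(z+\tfrac hn)\bar\eta(z)\big]\longrightarrow\prod_i\gamma(\Pi_i(z)h_i).
\end{equation}

We remove the boundary by reflection. The noises $\xi_n$ and $\dot W$ are extended by zero outside the time interval $[1,T]$, and to all $x\in\R^d$ by odd reflections in the hyperplanes $\{x_i\in\mathbb Z\}$. The field $V$ is extended in the same way with even reflections. All fields are then periodic in space. Testing an extended field against $\phi$ amounts to testing the original one against the \emph{folding} of $\phi$ onto $\D$, that is, the signed or unsigned sum of $\phi$ over mirror images.

\medskip\noindent\textit{The field $V$.} Let $d=3$ and $\sigma_0=\int|h|^{-1/2}\gamma(h)dh=2\sqrt\pi\,\Re\Psi(\theta)^{-1/2}>0$. Define
\[
\m(z)=\frac{\sigma_0\sqrt{x_1x_2x_3}}{\sigma(4\pi)^{3/2}},\qquad
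\nu_0(dh)=\frac{\gamma(h)\,dh}{\sigma_0|h|^{1/2}},\qquad \nu_i(dh)=\frac{\gamma(h)\,dh}{\sigma}\quad(i=1,2,3).
\]
For real $h,h'$ with signs $q,q'$, let $\Gamma=\Gamma(h,h')=\Psi(q\theta)+\Psi(q'\theta)-\Psi((q+q')\theta)$. For $z,z'\in\D$ with $z_i=z_i'$, write $s=\Pi_i(z)$, $s'=\Pi_i(z')$, $\bar s=\Pi_i(z\wedge z')$, $l=|h|/s$ and $l'=|h'|/s'$. Put
\[
k_i(z,z')=\iint\int_0^{l\wedge l'}\bar s\,\Gamma e^{\bar s\Gamma r}(l+l'-2r)\,dr\,\nu_i(dh)\nu_i(dh'),\qquad
\gamma_{ij}=\iint\Gamma\,|hh'|\,\nu_i(dh)\nu_j(dh').
\]
The covariance of $V$ is
\begin{equation}\label{eq:K}
\mathcal K(z,z')=\m(z)\m(z')\bigg[\sum_{i=0}^3k_i(z,z')\,\delta_0(z_i-z_i')
+\frac{\Pi(z\wedge z')}{\Pi(z)\Pi(z')}\sum_{i\ne j}\gamma_{ij}1_{\{z_i<z_i',\,z_j'<z_j\}}\bigg].
\end{equation}
We will obtain it as a limit of covariances, so it is positive semidefinite. In case (B), for instance, $\m=\sqrt{2x_1x_2x_3}/(8\pi)$ and $k_i=\bar s(s+s')/[ss'(s+s'-2\bar s)]$ for $i\ge1$.

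\begin{lemma}\label{lem:k}
The integral defining $k_i$, taken with absolute values, is $O(|z-z'|^{-1})$. Moreover, with $j=2$ in case (A) and $j=4$ in case (B),
\[
\m(z)\m(z')k_0(z,z')=\frac{j}{(4\pi)^3}\log\frac1{|x-x'|}+O(1).
\]
\end{lemma}

\begin{proof}
Fix the signs and substitute $l=r+u$, $l'=r+u'$. The exponentials combine into $e^{-\Lambda r-\alpha u-\alpha'u'}$, where $\alpha=s\Psi(q\theta)$, $\alpha'=s'\Psi(q'\theta)$ and
\[
\Lambda=(s-\bar s)\Psi(q\theta)+(s'-\bar s)\Psi(q'\theta)+\bar s\,\Psi((q+q')\theta).
\]
Since $\Re\Lambda\ge a(\theta)(s+s'-2\bar s)\asymp|z-z'|$, the first claim follows. For $i=0$, the contribution of $(q,q')$ is
\[
\frac{\bar s\sqrt{ss'}\,\Gamma}{\sigma_0^2}\int_0^\infty e^{-\Lambda r}\iint_{\R_+^2}\frac{(u+u')e^{-\alpha u-\alpha'u'}}{\sqrt{(r+u)(r+u')}}\,du\,du'\,dr .
\]
The double integral is bounded, and equals $(\alpha+\alpha')(\alpha\alpha')^{-2}r^{-1}+O(r^{-2})$ for large $r$. If $a((q+q')\theta)>0$, the contribution is bounded. For the other $j$ pairs of signs, $\Gamma=2a(\theta)$ and $|\Lambda|\asymp\Re\Lambda\asymp|x-x'|$. Each of them contributes $\sigma^2\sigma_0^{-2}s^{-1}\log|x-x'|^{-1}+O(1)$.
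\end{proof}

\noindent\textit{The counterterms.} Write $\phi_z^\mu(w)=\mu^{-d-2}\phi(\mu^{-2}(w_0-t),\mu^{-1}(w_1-x_1),\dots,\mu^{-1}(w_d-x_d))$. Fix smooth functions $\rho$ and $\chi$, supported in the unit ball and even in each space variable. We assume that $\rho$ has integral one and vanishes for $t\le0$, and that $\chi=1$ near the origin. Put $\rho_\delta=\rho_0^\delta$. Let $P$ be the heat kernel of $\R^d$, and $P^\lambda(t,x)=P(t,x)\chi(t/\lambda^2,x/\lambda)$ for $\lambda<1$. Let $P^1$ be the product of $P$ with a smooth compactly supported function of $t$ that equals $1$ on $[0,T]$. The kernels $J^\lambda=P^{2\lambda}-P^\lambda$ are smooth.

An \emph{input} is a triple $(\xi,\V,\lambda_0)$, made of a noise, a potential and a smallest scale. For $\lambda_0\le\lambda\le1$ we define the following fields, all of which carry a superscript $\lambda$ that we often omit:
\begin{equation}\label{eq:trees}
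\begin{gathered}
X=P^\lambda*\xi,\qquad c_0=\E X^2,\qquad Q=X^2-c_0+\V,\qquad R=X^3-3(c_0-\V)X,\\
Y=P^\lambda*Q,\qquad Z=P^\lambda*R,\\
S_1=XZ-c_1,\qquad S_2=QY-c_2,\qquad S_3=QZ-(2c_1+3c_2)X .
\end{gathered}
\end{equation}
At $\lambda=\lambda_0$ we take $c_1=\E[XZ]$ and $c_2=\E[QY]$. With the notation $\dd F^\lambda=F^{2\lambda}-F^\lambda$, we continue by
\begin{equation}\label{eq:c12}
\dd c_1=\rho_\lambda*\E[\dd(XZ)],\qquad \dd c_2=\rho_\lambda*\E[\dd(QY)].
\end{equation}
For a stationary input the convolutions in \eqref{eq:c12} would have no effect. The counterterm and the equation of the input are
\begin{equation}\label{eq:gen}
C=3c_0^1-6c_1^1-9c_2^1,\qquad \LL u=-u^3+(C-3\V)u+\xi .
\end{equation}
The coefficients will always be bounded, so \eqref{eq:gen} has a unique global solution by the maximum principle. The function $C_n$ of Theorem \ref{thm:3} comes from the input $(\xi_n,0,\lambda_0)$ with $n^{-1/2}\le\lambda_0<2n^{-1/2}$. The function $C_\delta$ comes from $(\rho_\delta*\dot W,\rho_\delta*V,\delta)$. The process $\Phi^0$ is built from $(\rho_\delta*\dot W,0,\delta)$.

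\medskip\noindent\textit{Function spaces.} A \emph{test function} $\phi$ is supported in the unit ball and has $C^3$ norm at most one. Let $\C^\alpha$ be the parabolic H\"older--Besov space on $\R^{d+1}$. For $-3<\alpha<0$, its norm is $\sup\mu^{-\alpha}|F(\phi_z^\mu)|$. We use three standard facts; see \cite[Thm.~3.10, Prop.~4.14, Sec.~5]{H14}, and \cite{CZ} for the formulation of (c).
\begin{itemize}
\item[(a)] If $\alpha_1+\alpha_2>0$, the product is continuous from $\C^{\alpha_1}\times\C^{\alpha_2}$ to $\C^{\alpha_1\wedge\alpha_2}$. If also $\alpha_1<0$ and $\alpha_2\neq1$, then $((G-G(z))F)(\phi_z^\mu)=O(\mu^{\alpha_1+(\alpha_2\wedge1)})$ for $F\in\C^{\alpha_1}$, $G\in\C^{\alpha_2}$.
\item[(b)] Convolution with a truncated heat kernel maps $\C^\alpha$ to $\C^{\alpha+2}$. For $k\ge1$ and $0\le\epsilon\le2$, the operator $(\LL+k)^{-1}:\C^\alpha\to\C^{\alpha+2-\epsilon}$ has norm $O(k^{-\epsilon/2})$.
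\item[(c)] Let $\mathsf G_z(w)$ be jointly continuous and $\alpha>0$. Suppose that $|(\mathsf G_y-\mathsf G_z)(\phi_z^\mu)|\lesssim\mu^{-2}(\mu+|y-z|_\s)^{2+\alpha}$. Then $F(w)=\mathsf G_w(w)$ satisfies $|(F-\mathsf G_z)(\phi_z^\mu)|\lesssim\mu^\alpha$.
\end{itemize}
They hold with the same proofs in the spaces $\C^\alpha(L^p)$ of $L^p(\Omega)$-valued distributions, using H\"older's inequality for products. For periodic fields with bounded support in time, Kolmogorov's criterion turns bounds in $\C^\alpha(L^p)$ for all $p$ into bounds in $L^p(\Omega;\C^{\alpha-\kappa})$.

\section{Moment estimates}\label{sec:mom}

Call a field $F$ \emph{$\lambda$-local} if $F(z)$ is a polynomial functional, of degree at most five, of the restriction of $\xi_n$ to a ball of radius $O(\lambda)$ around $z$. It is \emph{odd} or \emph{even} according to the parity of this polynomial. This section proves the following two propositions.

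\begin{proposition}\label{prop:av}
Let $d\in\{2,3\}$. For every function $f$ on $\D$,
\begin{equation}\label{eq:lin}
\|\zeta(f)\|_p\lesssim\min\Big(\|f\|_{L^2},\ \sqrt n\int\|f(t,\cdot)\|_{L^2}\,dt\Big).
\end{equation}
Let $n^{-1/2}\le\lambda\le\mu\le1$, and let $F$ be $\lambda$-local with $\|F(\phi_z^\lambda)\|_p\le1$ for all $z$ and $\phi$. Then
\begin{equation}\label{eq:av}
\|F(\phi_z^\mu)\|_p\lesssim(\lambda/\mu)^{\frac{d+2}2}\ \text{ if $F$ is odd},\qquad
\|(F-\E F)(\phi_z^\mu)\|_p\lesssim(\lambda/\mu)^{\frac12}\ \text{ if $F$ is even}.
\end{equation}
\end{proposition}

For a quadratic form $\mathcal Q=\iint_{\D^2}k(z,z')\xi_n(z)\xi_n(z')\,dz\,dz'$ and $N\ge1$, define its truncation
\[
\mathcal Q^N=\sigma^{-4}\iint_{\D^2}k(z,z')\,\beta\big(\tfrac nN(z-z')\big)\Re\big(\zeta(z)\bar\zeta(z')\big)dz\,dz',\qquad
\beta(h)=\prod_i\min\big(1,(2-|h_i|)_+\big).
\]

\begin{proposition}\label{prop:quad}
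Let $d=3$, $\bar\lambda=\lambda\vee n^{-1/2}$ and $\bar\lambda\le\mu\le1$. Let $J_1,J_2$ be kernels supported in a ball of radius $O(\lambda)$ around $0$, with $\|\hat J_1\|_{L^1}\lesssim\lambda^{-3}$ and $\|J_2\|_{L^1}\lesssim\lambda^2$. Let $\psi$ be supported in a ball of radius $O(\mu)$, with $|\psi|\lesssim\mu^{-5}$. Then $\mathcal Q=\int\psi\,(J_1*\xi_n)(J_2*\xi_n)$ satisfies
\begin{equation}\label{eq:quad}
\|\mathcal Q-\E\mathcal Q\|_p\lesssim\lambda\bar\lambda^{-2}\Big[(\bar\lambda/\mu)^{3/2}+\mu^{-1}\min\big(\bar\lambda,(n\mu)^{-1/2}\big)\Big].
\end{equation}
If $\mu=1$, then also
\begin{equation}\label{eq:trunc}
\|\mathcal Q-\mathcal Q^N-\E[\mathcal Q-\mathcal Q^N]\|_p\lesssim\lambda\bar\lambda^{-2}\big[\bar\lambda^{3/2}+(Nn)^{-1/2}\big].
\end{equation}
\end{proposition}

We need some terminology. A random variable $F$ \emph{has phase $q$ on $A$} if $e^{-iq\theta L_n(A)}F$ is $\F(A^c)$-measurable. This property is linear in $F$ and passes to subsets of $A$. The \emph{shell} of a box $B=[B^-,B^+]\subset\D$ is the set $[0,B^+]\setminus[0,B^-]$. We say that $F$ \emph{has charge $q$ in $B$} if $F=\eta(B^-)^qG$ with $G$ measurable with respect to the shell. Such a variable has phase $q$ on $[0,B^-]$. In case (B), charges are taken in $\{0,1\}$.

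A polynomial $F$ of degree at most five in $\eta|_B$ and $\bar\eta|_B$ is a sum $\sum_{|q|\le5}\eta(B^-)^qG_q$. If $F$ is odd or even, only charges of that parity occur. The variable $\eta(B^-)$ is independent of the shell, and its distinct powers of order at most five are asymptotically orthogonal by \eqref{eq:char}. Hence the conditional expectation of $|F|^2$ given the shell is at least $\frac12\sum|G_q|^2$. So $\|G_q\|_p\lesssim\|F\|_p$, and each charge can be treated separately.

A family of boxes has \emph{mesh} $\ell=(\ell_0,\dots,\ell_d)$ if their sides are $O(\ell_i)$ and every box with sides $\ell_i$ meets a bounded number of them.

The first lemma is a projective martingale estimate of the kind used in \cite{VW}.

\begin{lemma}\label{lem:phase}
Let $a(q\theta)>0$, let $M$ be a fixed integer, and let $E$ be a set of directions. For $j\in E$, let $\ell_j>0$ and $\Sigma_j\subset\R_+^d$ satisfy $n\ell_j|\Sigma_j|\ge1$. Let $(F_k)_{k\in\mathbb N^E}$ be a finite family such that, for each $j\in E$, $F_k$ is $\F(\{w_j\le(k_j+M)\ell_j\})$-measurable and has phase $q$ on the tube $\{w_j\le k_j\ell_j,\ (w_i)_{i\ne j}\in\Sigma_j\}$. Then
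\[
\Big\|\sum F_k\Big\|_p\lesssim\Big(\sum\|F_k\|_p^2\Big)^{1/2}.
\]
In particular, this bound holds for variables of a given nonzero charge in a family of boxes of mesh $\ell$, provided that $\ell_i\ge1/n$ for all $i$.
\end{lemma}

\begin{proof}
The hypothesis in one direction is preserved by summation over the other indices. By iteration, we may assume that $E=\{j\}$. Let $\G_m=\F(\{w_j\le m\ell_j\})$ and $0\le r\le m$. The part $A$ of the tube of $F_m$ that lies above $(m-r)\ell_j$ satisfies $n|A|\ge r$. Integrating out the noise on $A$ multiplies $|F_m|$ by $e^{-n|A|a(q\theta)}$. Therefore $\|\E[F_m|\G_{m-r}]\|_p\le e^{-ra(q\theta)}\|F_m\|_p$. Now write
\[
F_m=\E[F_m|\G_0]+\sum_{r=-M}^{m-1}\big(\E[F_m|\G_{m-r}]-\E[F_m|\G_{m-r-1}]\big).
\]
We sum the first terms by the Cauchy--Schwarz inequality. For fixed $r$, the others are martingale differences in $m$. We apply Burkholder's inequality and then sum over $r$. For the last assertion, take $\Sigma_j=[0,1]^d$ in every direction and group the boxes by the position of $B^-$.
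\end{proof}

The second lemma is an $L^p$ form of the variance drop inequality; compare \cite{MB}.

\begin{lemma}\label{lem:shell}
Let $(B_k)$ be a family of mesh $\ell$ inside a box with sides $\Lambda_i\gtrsim\ell_i$. Let $F_k$ have charge zero in $B_k$, with $\|F_k\|_p\le\prod_i\ell_i$. Then
\[
\Big\|\sum(F_k-\E F_k)\Big\|_p\lesssim\max_i(\ell_i/\Lambda_i)^{1/2}\prod_i\Lambda_i .
\]
\end{lemma}

\begin{proof}
There are $O(M)$ boxes, where $M=\prod\Lambda_i/\ell_i$. A point $w$ of the shell of $B$ satisfies $B_i^-\le w_i\le B_i^+$ for some $i$. So each point belongs to at most $M'\lesssim M\max_i\ell_i/\Lambda_i$ shells. Reveal the noise on the atoms of the partition generated by the shells, one atom $e$ at a time, and let $d_e$ be the corresponding martingale differences. By independence, $d_eF_k=0$ unless $e$ lies in the shell of $B_k$. Thus $\sum_e|d_e\sum_kF_k|^2\le M'\sum_k\sum_e|d_eF_k|^2$. Burkholder's inequality, used in both directions, gives $\|\sum(F_k-\E F_k)\|_p^2\lesssim M'\sum\|F_k\|_p^2$.
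\end{proof}

\noindent\textit{Proof of Proposition \ref{prop:av}.}
Cut $\D$ into cubes $B$ of side $1/n$. The variable $\zeta(f1_B)$ has charge one, and its modulus is $O(n^{(d+1)/2}\|f1_B\|_{L^1})$. Lemma \ref{lem:phase}, followed by the Cauchy--Schwarz and Minkowski inequalities, gives \eqref{eq:lin}.

For \eqref{eq:av}, a partition of unity writes $\phi_z^\mu$ as a sum of $O((\mu/\lambda)^{d+2})$ test functions at scale $\lambda$, with coefficients $O((\lambda/\mu)^{d+2})$. After folding, the corresponding variables live in a family of boxes of mesh $(\lambda^2,\lambda,\dots,\lambda)$. We apply Lemma \ref{lem:phase} to the nonzero charges and Lemma \ref{lem:shell} to the charge zero. \qed

\medskip\noindent\textit{Proof of Proposition \ref{prop:quad}.}
\textit{Step 1.} Cut the support of $\psi$ into parabolic cells $B$ of size $\lambda$, and let $B^*$ be a sufficiently large neighborhood of $B$ of size $O(\lambda)$. By Fourier inversion,
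\[
\mathcal Q=\int\hat J_1(\omega)\sum_B\xi_n(e^{-i\omega\cdot}1_{B^*})\;\xi_n\Big(\int_B\psi(y)e^{i\omega y}J_2(y-\cdot)\,dy\Big)d\omega .
\]
The last function is $O(\mu^{-5}\lambda^2)$. So, up to a factor $\lambda^{-1}\mu^{-5}$, it suffices to study $\sum_B\xi_n(f_B)\xi_n(g_B)$, where $f_B,g_B$ are bounded by one and supported in the folded image of $B^*$. Put
\[
\vartheta=(\lambda/\bar\lambda)^2,\qquad \epsilon=\mu^{-1}\min(\bar\lambda,(n\mu)^{-1/2})\ge n^{-1/2}\mu^{-1}.
\]
We say that a part of this sum has \emph{gain} $\tau$ if, once centered, its $L^p$ norm is $O(\vartheta\mu^5\tau)$. Estimate \eqref{eq:quad} asserts a gain $(\bar\lambda/\mu)^{3/2}+\epsilon$.

In case (A), the terms $\zeta\zeta$ and $\bar\zeta\bar\zeta$ have charge $\pm2$. By \eqref{eq:lin}, each has norm $O(\vartheta\lambda^5)$. Grouping them into cells of size $\bar\lambda$, we get the gain $(\bar\lambda/\mu)^{5/2}$ from Lemma \ref{lem:phase}. In both cases, the rest of $\xi_n(z)\xi_n(z')$ is $\sigma^{-4}\Re(\zeta(z)\bar\zeta(z'))$. It remains to treat $\sum_B\zeta(f_B)\bar\zeta(g_B)$.

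\textit{Step 2.} Let $r_*=N/(n\mu)$, and consider nested grids of Euclidean cubes with sides $r=2^jr_*$, $j\ge0$. Two cubes of one grid are adjacent if their closures meet. A pair $(O,O')$ is \emph{near} if its cubes are adjacent and have side $r_*$. It is \emph{far} if its cubes are not adjacent but their parents are. The products $O\times O'$ partition $\R^4\times\R^4$ up to a null set. So our sum splits into terms
\[
F=\zeta(f_B1_O)\,\bar\zeta(g_B1_{O'}).
\]
For fixed $r$, these have charge zero in a family of boxes of mesh $\ell=(r\wedge\lambda^2,r\wedge\lambda,r\wedge\lambda,r\wedge\lambda)$. By \eqref{eq:lin}, $\|F\|_p\lesssim\vartheta\prod\ell_i$. If $N=1$, Lemma \ref{lem:shell} shows that the near pairs have gain $(r_*/\mu+(r_*\wedge\lambda^2)/\mu^2)^{1/2}\lesssim\epsilon$.

\textit{Step 3.} Consider the far pairs of side $r$, with one of the boundedly many relative positions of $O$ and $O'$. In some direction $i$, the two cubes are separated by an interval $I_m$ of the grid, of length $r$. Nonzero terms require $r\lesssim\lambda$, and $r\lesssim\lambda^2$ if $i=0$. Let $H_m$ be the sum of the terms associated with $I_m$. They all have the same phase $\pm1$ on $A_m=\{w_i\in I_m,\ w_j\le1\text{ for }j\ne i\}$. Put $\bar H_m=\E[H_m|\F(A_m^c)]$.

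This conditioning multiplies the modulus of each term by $e^{-a(\theta)nr}$ and leaves it measurable with respect to its shell. By Lemma \ref{lem:shell}, $\sum_m\bar H_m$ has gain $e^{-a(\theta)nr}\sqrt r/\mu$. Since $nr_*\ge N$, the sum of these gains over $r$ is $O(N^{-1/2}\epsilon)$.

The variable $H_m-\bar H_m$ has conditional mean zero given the noise below $I_m$ in direction $i$. It does not depend on the noise more than $O(r)$ above $I_m$. Splitting the indices $m$ into boundedly many residue classes, Burkholder's inequality gives
\[
\Big\|\sum_m(H_m-\bar H_m)\Big\|_p^2\lesssim\sum_m\|H_m\|_p^2.
\]
To bound $H_m$, we apply Lemma \ref{lem:phase} in the space directions $j\ne i$. The cross-section $\Sigma_j$ is $I_m\times[0,1]^2$, and $\ell_j=\Lambda:=r\vee(nr)^{-1}\lesssim\mu$. Inside each resulting block we use the triangle inequality. The gain is then the square root of the volume of a block divided by $\mu^5$. Its square is
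\[
\frac{r\Lambda^2}{\mu^3}\le\Big(\frac r\mu\Big)^3+\frac1{n^2r\mu^3}\quad(i\ge1),\qquad\qquad
\frac{r\Lambda^3}{\mu^5}\lesssim\Big(\frac r\mu\Big)^3+\frac1{n^3r^2\mu^5}\quad(i=0).
\]
The second case occurs only if $(n\mu)^{-1}\lesssim\lambda^2$. Summing over $r_*\le r\lesssim\lambda$, we find that all the far pairs together have gain $(\lambda/\mu)^{3/2}+N^{-1/2}\epsilon$.

\textit{Step 4.} Taking $N=1$ proves \eqref{eq:quad}. All bounds are uniform over translations of the grids. The average over these translations of the indicator of the near pairs is $\beta((z-z')/r_*)$. For $\mu=1$, Steps 1 and 3 therefore give \eqref{eq:trunc}. \qed

\section{Tightness}\label{sec:tight}

In this section $d=3$. Choose a scale $\lambda_n\asymp n^{-1/4}$ and set
\[
V_n=(P^{\lambda_n}*\xi_n)^2-\E(P^{\lambda_n}*\xi_n)^2 .
\]
This is the part of the square that will converge to $V$. For $\lambda_n\le\delta<1$, we consider three inputs:
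\[
\text{(I)}\ (\xi_n,0,\lambda_0),\ \lambda_0\asymp n^{-1/2};\qquad
\text{(II)}\ (\rho_\delta*\xi_n,\rho_\delta*V_n,\delta);\qquad
\text{(III)}\ (\rho_\delta*\xi_n,0,\delta).
\]
All estimates are uniform in $n$ and $\delta$.

We say that a family $(F^\lambda)_{\lambda\ge\lambda_0}$ has \emph{type $(\alpha,\beta)$} if the rescaled field $F^\lambda(\lambda^2t,\lambda x)$ has norm $O(\lambda^{\beta-\kappa})$ in $\C^{\alpha-\kappa}(L^p)$. For $\alpha\le0$, this means that $\|F^\lambda(\phi_z^\mu)\|_p\lesssim\lambda^\beta(\mu/\lambda)^\alpha\mu^{-\kappa}$ for $\mu\le\lambda$. Facts (a) and (b) give the following rules.
\begin{itemize}
\item If $\alpha_1+\alpha_2>0$, a product of types $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ has type $(\alpha_1\wedge\alpha_2,\beta_1+\beta_2)$.
\item Convolution with $P^\lambda$, $J^\lambda$ or $\rho_\lambda$ turns the type $(\alpha,\beta)$ into $(\alpha+2,\beta+2)$, $(\infty,\beta+2)$ or $(\infty,\beta)$, respectively.
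\item If $h$ has type $(\infty,\beta')$ and $F$ has type $(\alpha,\beta)$, then $P^\lambda*(hF)-h\,P^\lambda*F$ has type $(\alpha+3,\beta+\beta'+2)$.
\end{itemize}
For the last rule, expand $\LL(h\,P^\lambda*F)$ by the Leibniz rule, convolve with $P^\lambda$, and use that $\LL P^\lambda-\delta_0$ is smooth.

\begin{proposition}\label{prop:trees}
For each of the three inputs, the fields \eqref{eq:trees} have the following types:
\[
\begin{array}{c|c|c|c|c|c|c|c}
X&Q&R&Y&Z&S_1&S_2&S_3\\\hline
(-\frac12,-\frac12)&(-1,-1)&(-\frac32,-\frac32)&(1,1)&(\frac12,\frac12)&(-\frac12,0)&(-1,0)&(-1,-\frac12)
\end{array}
\]
The recentered fields $S_{1,z}=S_1-Z(z)X$, $S_{2,z}=S_2-Y(z)Q$ and $S_{3,z}=S_3-Z(z)Q$ satisfy, for $\mu\le\lambda$,
\begin{equation}\label{eq:rec}
\|S_{1,z}(\phi_z^\mu)\|_p+\|S_{2,z}(\phi_z^\mu)\|_p\lesssim\mu^{-\kappa},\qquad\|S_{3,z}(\phi_z^\mu)\|_p\lesssim\mu^{-\frac12-\kappa}.
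\end{equation}
Finally,
\begin{equation}\label{eq:small}
\|F^\lambda(\phi_z^1)\|_p\lesssim\lambda^{1/4}\qquad\text{for }F=R,S_1,S_2,S_3 .
\end{equation}
For $\lambda\ge\lambda_n$, the same bound holds for $Q-V_n$ in case (I), and for $Q-\V$ in cases (II) and (III).
\end{proposition}

\begin{proof}
\textit{Step 1.} We first describe how the scales are summed. Let $\alpha,\beta\le0$. Suppose that $\|F^{\lambda_0}(z)\|_p\lesssim\lambda_0^{\beta-\kappa}$, that $\dd F$ has type $(\alpha,\beta)$, and that
\begin{equation}\label{eq:diag}
\|F^\mu(\phi_z^\mu)\|_p\lesssim\mu^{\beta-\kappa},\qquad\lambda_0\le\mu<1 .
\end{equation}
Then $F$ has type $(\alpha\wedge\beta,\beta)$. This follows by testing at scale $\mu$ the identity
\begin{equation}\label{eq:tel}
F^\lambda=F^{\mu\vee\lambda_0}+\sum_{\mu\vee\lambda_0\le\nu<\lambda}\dd F^\nu .
\end{equation}
For $\lambda<1$, all the fields \eqref{eq:trees} are $\lambda$-local. So we may apply \eqref{eq:av} to each term of $F^\lambda=F^{\lambda_0}+\sum_{\nu<\lambda}\dd F^\nu$. If $F$ is odd and $\beta\ge-\frac32$, or if $F$ is even, centered and $\beta=0$, we get a geometric series. This proves both \eqref{eq:diag} and \eqref{eq:small} in those cases.

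The pointwise bounds at scale $\lambda_0$ hold for all the fields in the table. Indeed, \eqref{eq:lin} gives $\|X^{\lambda_0}(z)\|_p\lesssim\lambda_0^{-1/2}$; in case (I) we use its second bound. We will see in Step 2 that $\|\V(z)\|_p\lesssim\lambda_0^{-1-\kappa}$. The rest follows from H\"older's inequality and $\|P^\lambda\|_{L^1}\lesssim\lambda^2$.

\textit{Step 2.} Below, a prime refers to the scale $2\lambda$. By \eqref{eq:lin}, $\xi$ has type $(-\frac52,-\frac52)$. So $X$ has the stated type, and $h:=\dd X$ has type $(\infty,-\frac12)$. We have
\[
\dd c_0(z)=\int(P^\lambda+P^{2\lambda})(z-w)\,\E[h(z)\xi(w)]\,dw .
\]
By \eqref{eq:two}, the expectation is $O(\lambda^{-3})$ and has Lipschitz constant $O(\lambda^{-4})$ in $z$ for $|\cdot|_\s$. Also, $\|P^\lambda(z-\cdot)-P^\lambda(y-\cdot)\|_{L^1}\lesssim\lambda|z-y|_\s$. Hence $g:=h^2-\dd c_0$ has type $(1,-1)$. A direct computation gives
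\begin{equation}\label{eq:dQR}
\dd Q=2hX+g,\qquad \dd R=3hQ+3gX+3gh-2h^3 .
\end{equation}
In particular, $\dd Q$ has type $(-\frac12,-1)$.

The identity $(X')^2-X^2=h(X'+X)$ shows that the increments of $X^2$ are forms to which Proposition \ref{prop:quad} applies. In case (I) we use this at all scales, including those below $\lambda_0$. In the other cases the proposition also applies to $(X^\delta)^2$. The sum of the bounds \eqref{eq:quad} over the scales $\nu\le\mu$ is at most a constant times
\[
\sum_{\nu\le n^{-1/2}}\frac{\sqrt n\,\nu}{\mu}+\sum_{n^{-1/2}\le\nu\le\mu}\Big(\frac{\nu^{1/2}}{\mu^{3/2}}+\frac1\mu\min\big(1,(n\mu\nu^2)^{-1/2}\big)\Big)\lesssim\frac1\mu\log\frac2\mu .
\]
This bounds $V_n(\phi_z^\mu)$ for $\mu\ge\lambda_n$, and therefore $\V$. It also proves \eqref{eq:diag} for $Q$. For $\mu=1$ and $\nu\ge\lambda_n$, the bound \eqref{eq:quad} is $O(\nu^{1/2})$, which gives the last assertion of the proposition.

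So $Q$ has type $(-1,-1)$. Then $\dd R$ has type $(-1,-\frac32)$, and Step 1 applies to the odd field $R$. The types of $Y$ and $Z$ follow.

\textit{Step 3.} The field $\dd Y=J^\lambda*Q'+P^\lambda*\dd Q$ has type $(\frac32,1)$. In the same way, \eqref{eq:dQR} and the commutator rule give
\[
\dd Z=3hY+\tilde Z,\qquad\text{with $\tilde Z$ of type }(\tfrac32,\tfrac12).
\]
Thus $\dd(XZ)=hZ'+X\,\dd Z$ has type $(-\frac12,0)$, and $\dd(QY)=\dd Q\,Y'+Q\,\dd Y$ has type $(-1,0)$. By \eqref{eq:c12}, $\dd c_1$ and $\dd c_2$ have type $(\infty,0)$.

The fields $\dd S_1$ and $\dd S_2$ are even. Their means have the form $e-\rho_\lambda*e$, with $e$ of type $(-1,0)$. For $\mu\ge\lambda$, moving the convolution onto the test function gives $|(e-\rho_\lambda*e)(\phi_z^\mu)|\lesssim\lambda^{-\kappa}\lambda/\mu$. This is better than the gain in \eqref{eq:av}, so Step 1 applies to $S_1$ and $S_2$. Next,
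\begin{equation}\label{eq:dS3}
\dd S_3=3hS_2+Q\tilde Z+\big\{2h(S_1+X\,\dd Z)+gZ'-(2\,\dd c_1+3\,\dd c_2)X'\big\}.
\end{equation}
The first two terms have type $(-1,-\frac12)$, and the braces have type $(-\frac12,-\frac12)$. Since $S_3$ is odd, Step 1 applies again.

\textit{Step 4.} We prove \eqref{eq:rec} by applying \eqref{eq:tel} to the recentered fields. At the scale $\mu\vee\lambda_0$, the bounds hold term by term. Write $[F]=F-F(z)$. Then
\[
\dd S_{1,z}=h[Z']+X[\dd Z]-\dd c_1,\qquad \dd S_{2,z}=\dd Q\,[Y']+Q[\dd Y]-\dd c_2 .
\]
By (a), these are $O(\mu^{-\kappa})$ when tested against $\phi_z^\mu$. Finally,
\[
\dd S_{3,z}=3[h]S_2+3h(z)S_{2,z}+Q[\tilde Z]+\{\cdots\}-Z'(z)\,\dd Q ,
\]
with the braces of \eqref{eq:dS3}. The first three terms contribute $O(\lambda^{-1/2}\mu^{-\kappa})$, and the last two $O(\mu^{-1/2-\kappa})$. There are $O(\log(2/\mu))$ scales, so the proof is complete.
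\end{proof}

From now on, fields without superscript are taken at $\lambda=1$. Given a smooth compactly supported function $f$ on $\R$, define
\begin{gather*}
S_4=|\nabla Y|^2-c_2,\qquad S_5=XZ^2-2c_1Z,\qquad G=3f(Y)S_3-3c_2f'(Y)Z,\\
H=P^1*G,\qquad \Theta=3f(Y)Z,\qquad S_6=\nabla H-\Theta\nabla Y .
\end{gather*}

\begin{proposition}\label{prop:more}
The fields $S_4$, $S_5$, $H$, $S_6$ are bounded in $\C^{\alpha-\kappa}(L^p)$ with $\alpha=0,-\frac12,1,\frac12$, respectively. Moreover,
\begin{equation}\label{eq:G}
\|(G-\Theta(z)Q)(\phi_z^\mu)\|_p\lesssim\mu^{-\frac12-\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
We have $S_4=S_{2,z}+[Y](\LL Y-Q)-\frac12\LL([Y]^2)$, and $\LL Y-Q$ is smooth. This proves the bound on $S_4$.

The field $S_5$ is the diagonal of $\mathsf G_z=Z(z)^2X+2Z(z)S_{1,z}$, and
\[
\mathsf G_y-\mathsf G_z=2(Z(y)-Z(z))S_{1,z}-(Z(y)-Z(z))^2X .
\]
With $f_z=f(Y(z))$ and $f_z'=f'(Y(z))$, the field $G/3$ is the diagonal of $\mathsf G_z=f_zS_3+f_z'Z(z)S_{2,z}$. In this case
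\[
\mathsf G_y-\mathsf G_z=(f_y-f_z)S_{3,z}+\big(f_y'Z(y)-f_z'Z(z)\big)S_{2,z}
+\big((f_y-f_z)Z(z)-f_y'Z(y)(Y(y)-Y(z))\big)Q .
\]
The three coefficients are of orders $1-\kappa$, $\frac12-\kappa$ and $\frac32-\kappa$ in $|y-z|_\s$. By \eqref{eq:rec}, fact (c) applies in both cases with $\alpha=\frac14$. This gives the bound on $S_5$, estimate \eqref{eq:G}, and hence the bound on $H$.

Finally, $S_6=\sum_{\lambda<1}s_\lambda$, where $s_\lambda=\nabla J^\lambda*G-\Theta\,\nabla J^\lambda*Q$. By \eqref{eq:G}, $\|s_\lambda(z)\|_p\lesssim\lambda^{1/2-\kappa}$. For $r=|y-z|_\s\le\lambda$, it also gives $\|s_\lambda(y)-s_\lambda(z)\|_p\lesssim r\lambda^{-1/2-\kappa}+r^{1/2-\kappa}\lambda^{-\kappa}$. We conclude by summing over $\lambda$.
\end{proof}

The next result says that mollifying $\xi_n$ loses nothing, provided that $V_n$ is kept as a potential.

\begin{proposition}\label{prop:comp}
Let $F$ be one of $X,Q,R,Y,Z,G,H,S_1,\dots,S_6$ for the input (I), and let $\tilde F$ be the same field for (II). As $n\to\infty$ and then $\delta\to0$, the difference $F-\tilde F$ tends to zero in the spaces $\C^{\alpha-\kappa}(L^p)$ in which we have bounded $F$. The same holds for two inputs (III) with parameters $\delta,\delta'\to0$.
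\end{proposition}

\begin{proof}
Write $F\approx\tilde F$ if $\sup_{z,\phi}\|(F-\tilde F)(\phi_z^1)\|_p\to0$ in this iterated limit. By interpolation with the uniform bounds, this implies the stated convergence. Therefore, at a fixed scale $\lambda$, the relation $\approx$ is preserved by expectations and by the three rules preceding Proposition \ref{prop:trees}.

Estimates \eqref{eq:lin} and \eqref{eq:quad} give $\xi_n\approx\rho_\delta*\xi_n$ and $V_n\approx\rho_\delta*V_n$. Hence $\approx$ holds at each fixed scale for $X$, $h$ and $\dd c_0=\E[2hX+h^2]$. We now take $F=Q,R,S_1,S_2,S_3$ in this order, and write $F^\lambda=F^\ep+\sum_{\ep\le\nu<\lambda}\dd F^\nu$. The formulas of Steps 2 and 3 express each increment through earlier fields, so $\dd F^\nu\approx\dd\tilde F^\nu$. By \eqref{eq:small} and the sentence after it, $F^\ep-\tilde F^\ep$ contributes $O(\ep^{1/4})$ in the limit. Letting $\ep\to0$ gives $F^\lambda\approx\tilde F^\lambda$.

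For $S_4$ we use the identity in the last proof. For $S_5$ and $G$, fact (c) gives
\[
\|(F-\tilde F)(\phi_z^\mu)\|_p\lesssim\mu^{1/4}+\|(\mathsf G_z-\tilde{\mathsf G}_z)(\phi_z^\mu)\|_p ,
\]
and the last term tends to zero for fixed $\mu$. A test function at scale one is an average of bounded multiples of test functions at scale $\mu$, so $F\approx\tilde F$. The claim for $H$ follows, and for $S_6$ we use the uniformly convergent series $\sum s_\lambda$.
\end{proof}

\section{Limit identification}\label{sec:iden}

\begin{proposition}\label{prop:clt}
Let $f,\phi$ be continuous and compactly supported. For $d\in\{2,3\}$, $\xi_n(f)$ converges in law to $\dot W(f)$. For $d=3$, the pair $(\xi_n(f),V_n(\phi))$ converges in law to $(\dot W(f),V(\phi))$.
\end{proposition}

By linearity, this gives the convergence of all finite dimensional distributions. Let $V_n^N$ be the centered truncation of the quadratic form $\int\phi\,(P^{\lambda_n}*\xi_n)^2$. Summing \eqref{eq:trunc} over $\lambda<\lambda_n$, we get
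\begin{equation}\label{eq:VN}
\|V_n(\phi)-V_n^N\|_2\lesssim\lambda_n^{1/2}+N^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:VN}
For fixed $N$, $V_n^N$ converges in law to a centered Gaussian variable. As $N\to\infty$, the variance of this variable tends to $\iint\phi^+(z)\phi^+(z')\mathcal K(z,z')\,dz\,dz'$, where $\phi^+$ is the unsigned folding of $\phi$.
\end{lemma}

\begin{proof}
\textit{Step 1.} The substitution $z'=z+h/n$ gives
\begin{equation}\label{eq:rep}
V_n^N=\sqrt n\iint A_n(z,h)\,(F_{z,h}-\E F_{z,h})\,dz\,dh,\qquad F_{z,h}=\eta(z+\tfrac hn)\bar\eta(z),
\end{equation}
with a deterministic function $A_n$. By the semigroup property,
\[
\frac1{\sqrt n}\int P(y)P(y-\tfrac hn)\,dy=\frac1{2\sqrt n}\int_{|h_0|/n}^\infty P\big(u,\tfrac1n(h_1,h_2,h_3)\big)du .
\]
This is bounded by $(4\pi)^{-3/2}|h_0|^{-1/2}$ and converges to it. The integral in $y$ concentrates at $|y|_\s=O(n^{-1/2})$, so the cutoff at $\lambda_n$ does not affect the limit. For $z$ in the interior of $\D$, distinct mirror images do not interact once $n$ is large. Hence $|A_n|\lesssim|h_0|^{-1/2}1_{\{|h|\le2N\}}$ and, locally uniformly in interior points $z$,
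\[
A_n(z,h)\longrightarrow\sigma^{-4}(4\pi)^{-3/2}\,\phi^+(z)\,\Pi(z)^3\,|h_0|^{-1/2}\beta(h/N).
\]
Since $\Pi^3=\prod_i\Pi_i$, we deduce from \eqref{eq:two} that the density $A_n\E F_{z,h}$ converges to that of
\begin{equation}\label{eq:dens}
\phi^+(z)\,\m(z)\,\beta(h/N)\prod_i\nu_i\big(d(\Pi_i(z)h_i)\big).
\end{equation}

\textit{Step 2.} We bound the cumulants. Take $k$ variables $F_j=F_{z^j,h^j}=e^{i\theta L_n(g_j)}$. The step function $g_j$ is supported in the set
\[
\mathsf C(z^j)=\big\{w\in[0,T]\times[0,2]^3:\ \min_i|w_i-z^j_i|\le2N/n\big\}.
\]
Define numbers $u_S$, for nonempty $S\subset\{1,\dots,k\}$, by requiring that $-n\int\Psi(\theta\sum_{j\in A}g_j)=\sum_{S\subset A}u_S$ for all $A$. By M\"obius inversion, $u_S$ is $n$ times the integral of a bounded function that vanishes wherever some $g_j$, $j\in S$, does. So
\[
|u_S|\lesssim\bar u_S:=n\Big|\bigcap_{j\in S}\mathsf C(z^j)\Big|\lesssim1,\qquad
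\int\bar u_S\,dz^j\lesssim\frac1n\,\bar u_{S\setminus\{j\}}\quad(j\in S,\ |S|\ge2).
\]
In \eqref{eq:char}, write $e^{u_S}=1+(e^{u_S}-1)$ for $|S|\ge2$ and expand. The joint cumulant of $F_1,\dots,F_k$ is then $\prod_j\E F_j$ times the sum of $\prod_{S\in\mathcal H}(e^{u_S}-1)$ over the connected hypergraphs $\mathcal H$ on $\{1,\dots,k\}$.

Order the edges of $\mathcal H$ so that each meets the union of the earlier ones. In each edge after the first, keep only one old vertex and the new vertices. This can only increase $\bar u_S$. Integrating out the vertices in reverse order, we find that the integral of the modulus of the cumulant is $O(n^{1-k})$. Thus the $k$-th cumulant of $V_n^N$ is $O(n^{1-k/2})$, and it tends to zero for $k\ge3$.

For $k=2$, the same bound has a consequence that we will use later. The part of \eqref{eq:rep} in which $z$ is restricted to a set $E$ has variance $O(|E|)$.

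\textit{Step 3.} The covariance of $F=F_{z,h}$ and $F'=F_{z',h'}$, taken without conjugation, is $\E F\,\E F'\,(e^u-1)$, where
\[
u=n\int\big(\Psi(\theta g)+\Psi(\theta g')-\Psi(\theta(g+g'))\big).
\]
Apart from the overlaps of its four slabs, $g$ equals $\sgn h_i$ on the slab where $w_i$ lies between $z_i$ and $z_i+h_i/n$, and $w_l\le z_l$ for $l\neq i$. We split the integral giving the variance according to the number of indices $i$ with $|z_i-z_i'|\le4N/n$.

If there are two or more, the region has measure $O(n^{-2})$ and is negligible.

If there is none, then $nu$ is bounded. Slab $i$ of $g$ meets slab $j$ of $g'$ exactly when $i\ne j$, $z_i<z_i'$ and $z_j'<z_j$. Therefore
\[
n(e^u-1)\longrightarrow\sum_{i\ne j}\Gamma(h_i,h_j')\,|h_ih_j'|\,\frac{\Pi(z\wedge z')}{z_iz_j'}\,1_{\{z_i<z_i',\,z_j'<z_j\}} .
\]

If there is exactly one, we put $z_i'=z_i+y/n$, which absorbs the factor $n$. Then $u$ converges to $\bar s\,\Gamma(h_i,h_i')\,\ell(y)$. Here $\ell(y)$ is the length of the intersection of the interval with endpoints $0,h_i$ and the interval with endpoints $y,y+h_i'$. For $0<r<|h_i|\wedge|h_i'|$, the set $\{\ell>r\}$ has measure $|h_i|+|h_i'|-2r$. So
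\[
\int(e^{\bar s\Gamma\ell(y)}-1)\,dy=\int_0^{|h_i|\wedge|h_i'|}\bar s\,\Gamma e^{\bar s\Gamma r}(|h_i|+|h_i'|-2r)\,dr .
\]

By dominated convergence and \eqref{eq:dens}, the variance converges. Its limit is given by \eqref{eq:K}, with two cutoff factors $\beta$ inserted in the integrals. Lemma \ref{lem:k} allows us to remove them as $N\to\infty$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{prop:clt}.}
We replace $f$ by its folding. Cut $\D$ into a grid of equal boxes $B$ with sides of order $n^{-1/10}$. Let $O_B$ be the cube of side $n^{-1/5}$ at the lower corner of $B$, and let $B^\circ$ be the set of points of $B$ that lie above $O_B$ in every coordinate. The sets $B^\circ$ cover $\D$ up to a set of vanishing measure. Let $\G$ be generated by the noise outside all the cubes $O_B$. For $z\in B^\circ$, the rectangle $[0,z]$ contains $O_{B'}$ if $B'\le B$, and misses it otherwise. Thus
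\begin{equation}\label{eq:corner}
\eta(z)=\eta^*(z)\prod_{B'\le B}e^{i\theta L_n(O_{B'})},\qquad z\in B^\circ,
\end{equation}
where $\eta^*$ is $\G$-measurable.

Put $M_B=\xi_n(f1_{B^\circ})$. By \eqref{eq:lin}, $\xi_n(f)-\sum M_B\to0$ in $L^2$, and $\sum\E M_B^4\to0$. By \eqref{eq:two} and the choice of $K$, $\sum\E M_B^2\to\|f\|_{L^2}^2$. In case (A) we also use here that $|\E\,\eta(z)\eta(z')|\le e^{-na(2\theta)}$. Lemmas \ref{lem:phase} and \ref{lem:shell} give $\sum(M_B^2-\E M_B^2)\to0$ in $L^2$.

Starting from $\G$, reveal the variables $L_n(O_B)$ in lexicographic order. By \eqref{eq:corner}, $(M_B)$ is adapted, and its conditional means are $O(n^2e^{-a(\theta)n^{1/5}})$. We now use McLeish's theorem \cite{McL}: the sum of a martingale difference array is asymptotically $\mathcal N(0,v)$ if the sum of the squares tends to $v$ in probability and the largest term tends to zero in $L^2$. It shows that $\xi_n(f)$ converges in law to $\dot W(f)$.

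These hypotheses also hold under $\P(\cdot|A_n)$, for any events $A_n\in\G$ with $\inf\P(A_n)>0$. So $\xi_n(f)$ is asymptotically independent of $\G$. By \eqref{eq:corner}, $F_{z,h}$ is $\G$-measurable when $z$ and $z+h/n$ lie in the same $B^\circ$. By the last remark of Step 2 above, $V_n^N$ is then $\G$-measurable up to an error that vanishes in $L^2$. We conclude by Lemma \ref{lem:VN} and \eqref{eq:VN}. \qed

\section{Weak convergence for the cubic heat equation}\label{sec:heat}

We will reduce \eqref{eq:gen} to an equation of the form
\begin{equation}\label{eq:v}
\LL v=A_0+A_1v+A_2v^2-A_3v^3+A_4\cdot\nabla v,\qquad t\le T .
\end{equation}
On a half-space $\{t\le t_0\}$, let $|\cdot|_\alpha$ be the norm of restrictions of elements of $\C^\alpha$. Facts (a) and (b) remain valid there, because the heat kernel vanishes for negative times.

\begin{lemma}\label{lem:pde}
Let $A_j$ be bounded functions and let $v\in\C^{5/4}$ solve \eqref{eq:v}, all of them periodic in space. Assume that $A_0=v=0$ for $t\le0$, that $\Lambda^{-1}\le A_3\le\Lambda$, and that
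\[
|A_0|_{-5/8}+|A_1|_{-5/8}+|A_2|_{-5/8}+|A_4|_{-1/8}\le\Lambda .
\]
Then $|v|_{5/4}\le C(\Lambda)$. On this set of coefficients, $v\in\C^{5/4}$ is a Lipschitz function of $(A_j)$, for the above norms and the uniform norm of $A_3$.
\end{lemma}

\begin{proof}
Suppose that $M=\sup|v|\ge1$ is attained at $z_*$. For $t\le0$, put $w(t,x)=M^{-1}v(z_*+(M^{-2}t,M^{-1}x))$. Then $|w|\le1=|w(0)|$ and $\LL w=E-\tilde A_3w^3$, where $\Lambda^{-1}\le\tilde A_3\le\Lambda$ and $E$ collects the other terms. The rescaled coefficients in $E$ have norms $O(M^{-3/8})$. Since $|w^2|_{5/4}\lesssim|w|_{5/4}$, we get
\[
|E|_{-5/8}\lesssim M^{-3/8}(1+|w|_{5/4}).
\]
By (b), $|w|_{5/4}\lesssim1+|E|_{-5/8}$. So, for large $M$, the function $e=(\LL+1)^{-1}E$ is uniformly $O(M^{-3/8})$. The difference $y=w-e$ vanishes in the distant past and solves $\LL y=e-\tilde A_3(y+e)^3$. For large $M$, the right-hand side has the sign of $-y$ wherever $|y|\ge\frac12$. The maximum principle gives $|y|\le\frac12$, which contradicts $|w(0)|=1$. Hence $M\le C(\Lambda)$. Now $|v|_{11/8}\lesssim1+|v|_{5/4}$, and interpolation with the uniform norm gives the first claim.

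The difference $r$ of two solutions satisfies $\LL r=Ar+A_4\cdot\nabla r+E$, with $|A|_{-5/8}\le C(\Lambda)$. Here $E$ vanishes for $t\le0$, and $|E|_{-5/8}$ is controlled by the distance between the coefficients. For $r_k=e^{-kt}r$, fact (b) gives $|r_k|_{5/4}\lesssim k^{-1/16}(|r_k|_{5/4}+|e^{-kt}E|_{-5/8})$. It suffices to take $k$ large.
\end{proof}

To absorb the initial condition, we extend each solution $u$ to times $t\le1$ as $\omega(t)u_0$, where $\omega$ is smooth, vanishes for $t\le0$, and $\omega(1)=1$. All the fields \eqref{eq:trees} vanish for $t\le1$. The extension therefore adds to the equation only the fixed bounded function $F_0=1_{\{t<1\}}(\LL(\omega u_0)+(\omega u_0)^3)$.

\medskip\noindent\textit{Proof of Theorem \ref{thm:3}.}
\textit{Step 1.} Let $u$ solve \eqref{eq:gen}. For $t\le T$ we have $\LL X=\xi$, $\LL Y=Q$, $\LL Z=R$ and $\LL H=G$. The function $w=u-X$ satisfies
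\[
\LL w=F_0-R-3Qw-3Xw^2-w^3-(6c_1+9c_2)(X+w).
\]
Following \cite{JP}, put $w=-Z+e^{-3Y}\bar v$. Since $\LL(e^{-3Y}\bar v)=e^{-3Y}(\LL\bar v+6\nabla Y\cdot\nabla\bar v-9|\nabla Y|^2\bar v-3Q\bar v)$, we obtain
\[
\LL\bar v=-6\nabla Y\cdot\nabla\bar v+e^{3Y}(3S_3+9c_2Z-3S_5+Z^3)+\mathcal P(\bar v),
\]
where
\[
\mathcal P(\bar v)=F_0+(6S_1+9S_4-3Z^2)\bar v+3e^{-3Y}(Z-X)\bar v^2-e^{-6Y}\bar v^3 .
\]
Fix $M$, choose $f(y)=e^{3y}$ for $|y|\le M$, and work on the event $\{\sup|Y|<M\}$. There $G=e^{3Y}(3S_3-9c_2Z)$ and $\nabla Y\cdot\nabla H=\nabla Y\cdot S_6+3e^{3Y}Z(S_4+c_2)$. In the equation for $v=\bar v-H$, the remaining terms in $c_2$ cancel:
\begin{equation}\label{eq:final}
\LL v=-6\nabla Y\cdot\nabla v-6\nabla Y\cdot S_6+e^{3Y}(Z^3-3S_5-18ZS_4)+\mathcal P(H+v).
\end{equation}
This is \eqref{eq:v}, with $A_3=e^{-6Y}$ and $A_4=-6\nabla Y$. Every product in the coefficients is covered by (a). They are therefore locally Lipschitz functions of $X,Y,Z,H,S_1,S_4,S_5,S_6$, for the regularities found in Section \ref{sec:tight}. Adding a constant $c$ to the counterterm would add $c\,e^{3Y}(X-Z)+c(H+v)$ to \eqref{eq:final}, which is of the same form.

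\textit{Step 2.} Let $U_{n,\delta}$ be the solution for the input (II). By Section \ref{sec:tight} and Kolmogorov's criterion, the norms of the fields just listed are tight. The differences between the fields of (I) and of (II) tend to zero in probability, as $n\to\infty$ and then $\delta\to0$. Since $M$ is arbitrary, Lemma \ref{lem:pde} shows that the difference of the two functions $w$ tends to zero uniformly, in probability.

By \eqref{eq:lin}, the coefficient of $X_n(t)-X_n(t')$ on the Dirichlet eigenfunction of frequency $k$ has $L^p$ norm $O(|k|^{-1+2\kappa}|t-t'|^\kappa)$. So $X_n$ has bounded moments in a space of H\"older continuous $H^{-s}$-valued paths, for every $s>\frac{d-2}2$. Hence $X_n-\rho_\delta*X_n\to0$ in $L^p(\Omega;C([1,T];H^{-s}))$, uniformly in $n$. Altogether, for all $\ep>0$,
\begin{equation}\label{eq:close}
\lim_{\delta\to0}\limsup_{n\to\infty}\P\Big(\sup_{t\in[1,T]}\|U_n(t)-U_{n,\delta}(t)\|_{H^{-s}}>\ep\Big)=0 .
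\end{equation}

\textit{Step 3.} Fix $\delta$. All derivatives of $\rho_\delta*\xi_n$ and $\rho_\delta*V_n$ have bounded moments. By Proposition \ref{prop:clt}, this pair converges to $(\rho_\delta*\dot W,\rho_\delta*V)$ in law for the uniform norm, and all powers of that norm are uniformly integrable. So the counterterms of (II) converge uniformly to those of the Gaussian input. Consequently, $U_{n,\delta}$ and all the fields of (II) converge in law to their Gaussian counterparts. This holds jointly with $\xi_n$ and for finitely many values of $\delta$.

By Fatou's lemma, the bounds of Section \ref{sec:tight} on the fields at scale one, including \eqref{eq:rec} and \eqref{eq:G}, hold for the Gaussian inputs. Comparing two inputs (II) through (I), Proposition \ref{prop:comp} and Fatou's lemma show that these fields are Cauchy as $\delta\to0$. Steps 1 and 2 then show that $\Phi_\delta$ converges in probability to a limit $\Phi$. Together with \eqref{eq:close}, this gives the convergence in law of $U_n$; see \cite[Thm.~3.2]{Bil}. The same argument with the inputs (III) constructs $\Phi^0$. \qed

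\medskip\noindent\textit{Proof of Theorem \ref{thm:2}.}
We use the inputs (I) and (III), and only the fields $X,Q,R$. For $d=2$, the estimates in the proof of Proposition \ref{prop:trees} give $\|X^{\lambda_0}(z)\|_p\lesssim1$, and the types $(0,0)$, $(\infty,0)$, $(1,0)$ for $X,h,g$. By \eqref{eq:dQR}, $\dd Q$ has type $(0,0)$. Since $Q$ is even and centered, Step 1 of that proof now applies to $Q$ itself, and then to $R$. Both have type $(0,0)$ and satisfy \eqref{eq:small}. The proof of Proposition \ref{prop:comp} therefore compares (I) with (III). The function $v=u-X$ solves
\[
\LL v=F_0-R-3Qv-3Xv^2-v^3,
\]
and we conclude as in Steps 2 and 3 above. \qed

\medskip\noindent\textit{Proof of Theorem \ref{thm:diff}.}
All fields now denote the limits constructed in Step 3 of the proof of Theorem \ref{thm:3}. Thus $\LL X=\dot W$, $Q={:}X^2{:}+V$ and $R={:}X^3{:}+3VX$. On $\D$, the covariance of $X$ is $O(|z-z'|_\s^{-1})$.

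Fix $t_0\in(1,T)$, and functions $g\in C_c^\infty(0,1)$ and $\varphi\in C_c^\infty(D)$ of unit $L^2$ norm. Put
\[
\psi_\mu(t,x)=\mu^{-1}g(\mu^{-2}(t-t_0))\,\varphi(x).
\]
Let $\tau_\ell$ be a smooth, even, compactly supported mollifier in space at scale $\ell$. In this proof, a superscript has the meaning $F^\ell=\tau_\ell*\tau_\ell*F(t_0,\cdot)$. We claim that
\begin{equation}\label{eq:claim}
\LL\Phi(\psi_\mu)-\dot W(\psi_\mu)+3V(\psi_\mu\Phi^\ep)\longrightarrow0
\end{equation}
in probability, as $\mu\to0$ and then $\ep\to0$.

\textit{Step 1.} We may restrict to an event on which $\sup|Y|<M$ and the norms of $Y,Z,H,v$ are bounded. Let $w=\Phi-X$ and $w_1=w+Z=e^{-3Y}(H+v)$. Near $z$, the function $w_1-e^{-3Y(z)}(H+v)+3w_1(z)Y$ is constant up to $O(|\cdot-z|_\s^{2-\kappa})$. Applying $\LL$, and using \eqref{eq:G} and $\LL v\in\C^{-3/4}$, we get
\[
(\LL w_1+3w(z)Q)(\phi_z^\mu)=O(\mu^{-3/4})\quad\text{in }L^1(\Omega).
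\]
Write $\psi_\mu=\int\psi_\mu\,(\tau_\mu*\tau_\mu)(\cdot-y)\,dy$. Each integrand is $O(\mu)$ times a test function at scale of order $\mu$ around $(t_0,y)$. Hence
\[
\LL\Phi(\psi_\mu)=\dot W(\psi_\mu)-R(\psi_\mu)-3Q(\psi_\mu w^\mu)+O(\mu^{1/4}).
\]

\textit{Step 2.} For $\ell\ge\mu$, the covariance of $X$ and Lemma \ref{lem:k} give
\[
\E\big|{:}X^2{:}(\psi_\mu\tau_\ell(\cdot-y))\big|^2\lesssim(\mu/\ell)^2,\qquad
\E\big|V(\psi_\mu\tau_\ell(\cdot-y))\big|^2\lesssim\log(2/\ell).
\]
We have $w^\ell-w^{2\ell}=(\tau_\ell+\tau_{2\ell})*(\tau_\ell-\tau_{2\ell})*w(t_0,\cdot)$, and $(\tau_\ell-\tau_{2\ell})*w=O(\ell^{1/4})$ uniformly. Summing over dyadic $\ell\in[\mu,\ep)$, we can replace $Q(\psi_\mu w^\mu)$ by $Q(\psi_\mu w^\ep)$ with an error $O(\ep^{1/5})$. We can then replace $Q$ by $V$ with an error $O(\mu/\ep)$.

Next, $\E|{:}X^3{:}(\psi_\mu)|^2=O(\mu)$. The variance of $(VX)(\psi_\mu)-V(\psi_\mu X^\ep)$ is the integral of $\psi_\mu(z)\psi_\mu(z')\mathcal K(z,z')$ against the covariance of $X-X^\ep$. This covariance is $O(|t-t'|^{-1/2}+\ep^{-1})$, so only the term $k_0$ survives as $\mu\to0$. It is also $O(|x-x'|^{-1})$ uniformly in $\ep$, so that term vanishes as $\ep\to0$ by dominated convergence. This proves \eqref{eq:claim}.

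The same proof gives $\LL\Phi^0(\psi_\mu)-\dot W(\psi_\mu)\to0$, for any constant added to the counterterm. So $\LL\Phi^0(\psi_\mu)$ converges in law to $\mathcal N(0,1)$.

\textit{Step 3.} Let $\mathsf k$ be the integral operator on $D$ with kernel $\m\m k_0$. As $\mu\to0$, the covariance of the Gaussian field $e\mapsto V(\psi_\mu e)$ converges to $\langle\varphi e,\mathsf k\,\varphi e'\rangle$. In particular, $\mathsf k$ is positive semidefinite. The covariances of this field and of $\dot W(\psi_\mu)$ with fixed test function evaluations of $(\dot W,V)$ tend to zero. They are therefore asymptotically independent of $\Phi$, and
\[
\E\exp\big(i\dot W(\psi_\mu)-3iV(\psi_\mu\Phi^\ep)\big)\longrightarrow
e^{-1/2}\,\E\exp\big(-\tfrac92\langle\varphi\Phi^\ep,\mathsf k\,\varphi\Phi^\ep\rangle\big).
\]
If $\Phi$ had the law of $\Phi^0$, then \eqref{eq:claim} would imply
\begin{equation}\label{eq:deg}
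\langle\varphi\Phi^\ep,\mathsf k\,\varphi\Phi^\ep\rangle\to0\quad\text{in probability as $\ep\to0$, for every }\varphi .
\end{equation}
If $\Phi$ were a function of $\dot W$, the first two terms of \eqref{eq:claim} would be too. The third would be a centered Gaussian variable given $\dot W$, and its conditional variance would have to vanish in the limit. This is again \eqref{eq:deg}.

It remains to rule out \eqref{eq:deg}. By Lemma \ref{lem:k}, $\mathsf k\ne0$. Choose a smooth $e$ such that the continuous function $\mathsf ke$ is nonzero at some $x\in D$. By the Cauchy--Schwarz inequality, \eqref{eq:deg} gives $\langle\Phi^\ep,\varphi\,\mathsf ke\rangle\to0$. Thus, almost surely,
\[
\langle X(t_0),\varphi\,\mathsf ke\rangle=-\langle w(t_0),\varphi\,\mathsf ke\rangle .
\]
This identity is homogeneous in $\varphi$, so we may let $\varphi$ run through an approximation of the identity at $x$. The right-hand side stays bounded, since $w$ is continuous. The left-hand side is Gaussian, with a variance that tends to infinity. This contradiction ends the proof. \qed

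\end{document}
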